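\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\def\ann{\operatorname{ann}}
\def\cm{\operatorname{CM}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\fl{\operatorname{fl}}
\def\h{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\m{\mathfrak{m}}
\def\mod{\operatorname{mod}}
\def\p{\mathfrak{p}}
\def\Tor{\operatorname{Tor}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[The canonical trace and annihilators of Ext]{The canonical trace and annihilators of Ext: a proof by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao, Kobayashi and Takahashi described the trace ideal of the canonical module of a Cohen--Macaulay local ring as an annihilator of Ext modules in several ways.
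This note gives a short proof of their theorem.
The main point is that, when the ring is Gorenstein on the punctured spectrum, the \v{C}ech complex exhibits the canonical module as a syzygy in a flat resolution of the injective hull of the residue field.
Dimension shifting then takes the place of Auslander--Reiten duality and local duality.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a Cohen--Macaulay local ring with a canonical module $\omega$.
The trace ideal $\tr\omega$ is generated by the values of all linear maps $\omega\to R$.
It measures how far $R$ is from being Gorenstein, and it underlies the theory of nearly Gorenstein rings \cite{HHS}.
Its homological description is the main theorem of Dao, Kobayashi and Takahashi \cite[Theorem 1.1]{DKT}, which has since been applied in \cite{DT,Es}, among other places.

\begin{thm}[Dao--Kobayashi--Takahashi]\label{main}
Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $d$ that admits a canonical module $\omega$.
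\begin{enumerate}[\rm(1)]
\item One has $\tr\omega=\ann\Ext^{>0}_R(\omega,\mod R)=\ann\Ext^1_R(\cm(R),R)$.
\item If $R_\p$ is Gorenstein for every prime $\p\ne\m$, then $\tr\omega=\ann\Ext^{d+1}_R(\Tr\omega,R)$.
\end{enumerate}
\end{thm}

The notation is recalled in Definition \ref{def}.
The deeper assertion is (2).
Its proof in \cite{DKT} converts $\Ext^{d+1}_R(\Tr\omega,R)$ into an Ext module out of $\omega$ by derived adjunction, applies Auslander--Reiten duality \cite[Lemma 3.10]{Y}, and recovers the annihilator by completion and local duality.
We avoid all of these steps.
Let $E$ be the injective hull of $R/\m$.
Under the hypothesis of (2), the \v{C}ech complex joins $\omega$ to $E$ by an exact sequence with $d$ flat modules in between, and the proof becomes the chain
$$
\Hom_R(\Ext^{d+1}_R(\Tr\omega,R),E)\cong\Tor_{d+1}^R(\Tr\omega,E)\cong\Tor_1^R(\Tr\omega,\omega)\cong R/\tr\omega.
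$$
The outer isomorphisms are read off from a free resolution of $\Tr\omega$, and the middle one is dimension shifting.
For (1) we need only one presentation of $\omega$ and its canonical dual.
No stable category, derived category or spectral sequence occurs.

Several ingredients come from earlier work.
The idea behind (1), factoring scalar multiplications through $R$ or $\omega$, is that of \cite{DKT}, which draws on \cite[Lemma 2.14]{IT} and \cite[Lemma 11.41]{LW}.
Our Lemma \ref{swap} is an elementwise form of the canonical duality step used there.
Dey \cite[Theorem 3.3]{Dey} and Lyle and Maitra \cite[Proposition 3.4]{LM} prove analogues of the first equality in (1) and of the last isomorphism above for regular fractional ideals; these cover $\omega$ when $R$ is generically Gorenstein.
The way we compute $\Tor_1$ of a transpose is classical \cite[Lemma 3.9]{Y}.
Dualities between Ext and Tor such as the one above are known, and are usually obtained from a spectral sequence \cite{KOT} or from an injective resolution \cite{IW,W}.
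Our argument is a flat counterpart of the latter method, and the \v{C}ech complex is a standard tool for computing Tor of local cohomology; see for example \cite{ZZ}.
What we contribute is the short route to the theorem through these tools.

Section 2 contains the whole proof of Theorem \ref{main}.
Section 3, which is not needed for that proof, shows that the same method yields the further descriptions of $\tr\omega$ in \cite[Theorem 2.3]{DKT}.

\section{The trace ideal as an annihilator}

From now on $(R,\m,k)$ is a commutative noetherian Cohen--Macaulay local ring of dimension $d$ with a canonical module $\omega$, and $E$ is the injective hull of $k$.
We put $(-)^*=\Hom_R(-,R)$, $(-)^\dag=\Hom_R(-,\omega)$ and $(-)^\vee=\Hom_R(-,E)$.

\begin{dfn}\label{def}
\begin{enumerate}[(1)]
\item
The ideal $\tr\omega$ is generated by the elements $f(x)$ with $f\in\omega^*$ and $x\in\omega$.
\item
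We write $\mod R$ for the class of finitely generated modules and $\cm(R)$ for the class of maximal Cohen--Macaulay modules, zero included.
When a class or a range of degrees appears under $\ann$, the annihilators are intersected over all its members.
\item
If $F_1\to F_0\to\omega\to0$ is a presentation by finite free modules, the transpose $\Tr\omega$ is the cokernel of $F_0^*\to F_1^*$.
Our proof applies to any choice of presentation.
\end{enumerate}
\end{dfn}

Besides elementary homological algebra, we use the following textbook facts.

\begin{rem}\label{facts}
\begin{enumerate}[(a)]
\item
The natural map $R\to\End_R(\omega)$ is bijective, and we identify the two rings.
For $M\in\cm(R)$ one has $\Ext^1_R(M,\omega)=0$ and $M^\dag\in\cm(R)$.
If $R_\p$ is Gorenstein, then $\omega_\p\cong R_\p$.
See \cite[Theorems 3.3.5, 3.3.7 and 3.3.10]{BH}.
\item
Let $x_1,\dots,x_d$ be a system of parameters and $M\in\cm(R)$.
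The \v{C}ech complex computes local cohomology, and $\h^i_\m(M)=0$ for $i<d$; see \cite[Section 3.5]{BH}.
Thus there is an exact sequence
\begin{equation}\label{cech}
0\to M\to\bigoplus_iM_{x_i}\to\bigoplus_{i<j}M_{x_ix_j}\to\cdots\to M_{x_1\cdots x_d}\to\h^d_\m(M)\to0
\end{equation}
with exactly $d$ terms between $M$ and $\h^d_\m(M)$ (none if $d=0$).
Moreover $\h^d_\m(\omega)\cong E$, because $E$ occurs in the minimal injective resolution of $\omega$ exactly once, in degree $d$.
\item
For $X\in\mod R$ one has $\Ext^i_R(X,R)^\vee\cong\Tor_i^R(X,E)$, because $(-)^\vee$ is exact and $(F^*)^\vee\cong F\otimes_RE$ naturally for finite free $F$.
Since $(-)^\vee$ is also faithful, $\ann N^\vee=\ann N$ for every module $N$.
\end{enumerate}
\end{rem}

An element $x\in\omega$ is the same thing as a map $R\to\omega$, so it can be composed with $f\in\omega^*$ in two orders:
$$
R\xrightarrow{x}\omega\xrightarrow{f}R,\qquad\qquad\omega\xrightarrow{f}R\xrightarrow{x}\omega.
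$$
The first composite is multiplication by $f(x)$.
The second lies in $\End_R(\omega)=R$, so it is multiplication by a scalar, which we call $f'(x)$.

\begin{lem}\label{swap}
The elements $f'(x)$ with $f\in\omega^*$ and $x\in\omega$ generate $\tr\omega$.
\end{lem}

\begin{proof}
The map $f'\colon\omega\to R$ is linear, and it is characterized by the identity $f'(x)y=f(y)x$ for all $x,y\in\omega$.
This identity is symmetric in $f$ and $f'$, so $f''=f$.
Hence $f\mapsto f'$ permutes $\omega^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Multiplication by $f'(x)$ on $\omega$ factors through $R$, so $f'(x)$ kills $\Ext^i_R(\omega,N)$ for all $N$ and all $i>0$.
Multiplication by $f(x)$ on $R$ factors through $\omega$, so $f(x)$ kills $\Ext^1_R(M,R)$ for all $M\in\cm(R)$.
By Lemma \ref{swap}, both annihilators in the statement contain $\tr\omega$.

For the reverse inclusions, take a surjection $R^n\to\omega$ with kernel $K$.
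The depth lemma gives $K\in\cm(R)$.
By Remark \ref{facts}(a), we have $K^\dag\in\cm(R)$ and exact sequences
$$
0\to K\to R^n\to\omega\to0,\qquad\qquad0\to R\to\omega^n\to K^\dag\to0.
$$
Applying $\Hom_R(\omega,-)$ to the first and $\Hom_R(-,R)$ to the second, we get exact sequences
\begin{align*}
\Hom_R(\omega,R^n)&\to\End_R(\omega)=R\to\Ext^1_R(\omega,K),\\
\Hom_R(\omega^n,R)&\to\End_R(R)=R\to\Ext^1_R(K^\dag,R).
\end{align*}
An element $a\in R$ that kills one of these two Ext modules maps to zero in it, and so comes from the corresponding Hom module.
Thus $a$ is a composite $\omega\to R^n\to\omega$ or $R\to\omega^n\to R$.
In coordinates, $a=\sum_jf_j'(y_j)$ or $a=\sum_jf_j(y_j)$ for some $f_j\in\omega^*$ and $y_j\in\omega$.
In either case $a\in\tr\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $F_1\to F_0\to\omega\to0$ be the presentation defining $\Tr\omega$.
The kernel of $F_0^*\to F_1^*$ is $\omega^*$.
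Choosing a surjection $G\to\omega^*$ with $G$ free, we obtain the beginning $G\to F_0^*\to F_1^*$ of a free resolution of $\Tr\omega$.
Therefore $\Tor_1^R(\Tr\omega,\omega)$ is the homology of
$$
G\otimes_R\omega\to\Hom_R(F_0,\omega)\to\Hom_R(F_1,\omega).
$$
The kernel of the second map is $\End_R(\omega)=R$.
The image of the first is generated by the endomorphisms $y\mapsto f(y)x$ with $f\in\omega^*$ and $x\in\omega$, that is, by the scalars $f'(x)$.
By Lemma \ref{swap}, $\Tor_1^R(\Tr\omega,\omega)\cong R/\tr\omega$.

For each $t\in\m$ the module $\omega_t$ is flat, since $\omega_\p\cong R_\p$ for every prime $\p$ not containing $t$.
Hence \eqref{cech} for $M=\omega$ is an exact sequence $0\to\omega\to\cdots\to E\to0$ whose $d$ middle terms are flat.
Remark \ref{facts}(c) and dimension shifting give
$$
\Ext^{d+1}_R(\Tr\omega,R)^\vee\cong\Tor_{d+1}^R(\Tr\omega,E)\cong\Tor_1^R(\Tr\omega,\omega)\cong R/\tr\omega.
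$$
Taking annihilators finishes the proof.
\end{proof}

\section{Further descriptions of the trace ideal}

In this section $R$ need not be Gorenstein on the punctured spectrum.
The equality $\tr\omega=\ann\Ext^{d+1}_R(\mod R,R)$ is proved in \cite[Theorem 2.3]{DKT} by induction on $d$ and Krull's intersection theorem.
It also follows by shifting along \eqref{cech}, and this shows that the class $\fl R$ of modules of finite length already suffices.

\begin{prop}\label{fl}
One has $\tr\omega=\ann\Ext^{d+1}_R(\mod R,R)=\ann\Ext^{d+1}_R(\fl R,R)$.
\end{prop}

\begin{proof}
A $d$-th syzygy of a finitely generated module belongs to $\cm(R)$, so $\tr\omega$ kills $\Ext^{d+1}_R(\mod R,R)$ by Theorem \ref{main}(1).

Now suppose that $a$ kills $\Ext^{d+1}_R(L,R)$, or equivalently $\Tor_{d+1}^R(L,E)$, for all $L\in\fl R$.
Let $M\in\cm(R)$.
Since $\h^d_\m(M)$ is a directed union of modules of finite length, $a$ kills $\Tor_{d+1}^R(\h^d_\m(M),E)$.
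For $t\in\m$ we have $E_t=0$, and hence $\Tor_i^R(M_t,E)=0$ for all $i$.
Dimension shifting along \eqref{cech} gives
$$
\Tor_{d+1}^R(\h^d_\m(M),E)\cong\Tor_1^R(M,E)\cong\Ext^1_R(M,R)^\vee.
$$
Thus $a$ kills $\Ext^1_R(\cm(R),R)$, and $a\in\tr\omega$ by Theorem \ref{main}(1).
\end{proof}

\begin{rem}
The other descriptions in \cite[Theorem 2.3]{DKT} can be read off from Section 2.
The proof of Theorem \ref{main}(1) shows that the following are equivalent for $a\in R$: it lies in $\tr\omega$; it kills $\Ext^1_R(\omega,K)$; multiplication by $a$ on $\omega$ factors through some $R^n$; multiplication by $a$ on $R$ factors through some $\omega^n$.
Such a factorization passes to $a\varphi$ for every map $\varphi$ into or out of the module concerned, including the identity.
This gives the descriptions by stable and costable Hom modules.

The computation of $\Tor_1^R(\Tr\omega,\omega)$ did not use the Gorenstein hypothesis.
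With $N$ in place of the second $\omega$, it identifies $\Tor_1^R(\Tr\omega,N)$ with $\Hom_R(\omega,N)$ modulo the maps that factor through a free module.
So $\tr\omega$ kills both $\Tor_1^R(\Tr\omega,N)$ and $\Tor_1^R(N,\omega)$, and the module $\Tor_1^R(\Tr\omega,\omega)\cong R/\tr\omega$ gives the reverse inclusions.
\end{rem}

\end{document}
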